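\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\haus}{\mathcal{H}}
\newcommand{\BC}{\mathbf{C}}
\newcommand{\stab}{\mathscr{S}_0}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Index}{index}

\title[An Entropy Proof of Singular Set Estimates]{An Entropy Proof of the Singular Set Estimates for Minimal Hypersurfaces with Bounded Index}
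\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aiex, McCurdy and Minter showed that if a codimension one stationary integral $n$-varifold has finite index and an $\haus^{n-1}$-null singular set, then that set is $(n-7)$-rectifiable and its Minkowski content is controlled by the mass and the index. Their proof rests on the estimates of Naber and Valtorta, and so on a rectifiable Reifenberg theorem and an inductive covering argument. We give a short proof which uses none of these: we put a probability measure on the singular set and differentiate its entropy twice along the heat flow. The dependence on the index also improves from linear to the power $7/n$.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a direct proof of the bounds of Aiex--McCurdy--Minter (\cite{AMM}) on the tubular neighbourhoods of the singular set of a minimal hypersurface with finite index. Definitions are recalled in Section \ref{sec:prelim}. In Euclidean space the result is the following.

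\begin{thmx}\label{thm:A}
Let $n\geq 8$ and $\Lambda>0$. Let $V$ be a stationary integral $n$-varifold in $B_2\subset\R^{n+1}$ with \textnormal{(i)} $\|V\|(B_2)\leq\Lambda$; \textnormal{(ii)} $I:=\Index(\reg V)<\infty$; and \textnormal{(iii)} $\haus^{n-1}(\sing V)=0$. Then $\sing V$ is countably $(n-7)$-rectifiable, and there is $C_0=C_0(n,\Lambda)$ such that for $0<r\leq 1/2$,
\begin{align*}
\haus^{n+1}\big(B_r(\sing V)\cap B_{1/2}\big)&\leq C_0(1+I)^{7/n}r^8,\\
\|V\|\big(B_r(\sing V)\cap B_{1/2}\big)&\leq C_0(1+I)^{7/n}r^7.
\end{align*}
The $(n-7)$-dimensional upper Minkowski content and Hausdorff measure of $\sing V\cap B_{1/2}$ are also at most $C_0(1+I)^{7/n}$.
\end{thmx}

The same argument works in a Riemannian manifold, first locally and then globally.

\begin{thmx}\label{thm:B}
Let $(N^{n+1},g)$ be a smooth Riemannian manifold with $0\in N$, and suppose that $|\sec|\leq K$ and $\operatorname{inj}\geq K^{-1}$ on $B_2^N(0)$. Then Theorem \ref{thm:A} holds for varifolds in $B_2^N(0)$, with geodesic balls and neighbourhoods in place of Euclidean ones and with $C_0=C_0(n,\Lambda,K)$.
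\end{thmx}

\begin{thmx}\label{thm:C}
Let $(N^{n+1},g)$ be a closed smooth Riemannian manifold, $n\geq8$, and let $V$ be a stationary integral $n$-varifold in $N$ with $\|V\|(N)\leq\Lambda$ which satisfies \textnormal{(ii)} and \textnormal{(iii)}. Then the conclusions of Theorem \ref{thm:A} hold with $N$ in place of $B_{1/2}$ and with $C_0=C_0(\Lambda,N,g)$.
\end{thmx}

These are Theorems A, B and C of \cite{AMM}, where the factor is $1+I$ and the tubes have radius $r/8$. The exponent $7/n$ is the one obtained earlier by Song (\cite{Song}) for the Hausdorff measure. For area minimising hypersurfaces the estimates are due to Naber--Valtorta (\cite{NV}).

The proof in \cite{AMM}, like its recent extension to prescribed mean curvature (\cite{AMM2}), covers the singular set by stable balls and applies in each one the main theorem of \cite{NV} on quantitative strata. Most of the difficulty lies in that theorem, whose proof combines an $L^2$ approximation inequality, discrete and rectifiable Reifenberg theorems, and a covering argument with an induction on scales. We do not quote it. The only results used for the measure bounds in Theorem \ref{thm:A} are the monotonicity formula and Wickramasekera's compactness theorem (\cite{Wic}). For rectifiability we also use the classical Marstrand--Mattila criterion. Quantitative strata, the regularity scale and the stability radius are not needed.

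Here is the idea. Take an $r$-separated set $P$ of singular points in a stable ball, choose $X\in P$ uniformly at random, and observe $X$ with Gaussian noise of size $\rho$. Let $\lambda_1\geq\dots\geq\lambda_{n+1}$ be the eigenvalues of the conditional covariance of $X$, divided by $\rho^2$. A suitable entropy grows, as a function of $\log(1/\rho)$, at the rate $\E\sum_j\lambda_j(2-\lambda_j)$. Each term is at most $1$, so between $\rho=1$ and $\rho=r$ the first $n-7$ terms contribute at most $(n-7)\log(1/r)$. The other terms are dominated by the remainder in the monotonicity formula, so their total contribution is bounded. At scale $r$ the entropy is at least $\log\#P-C$, whence $\#P\leq Cr^{7-n}$. The argument needs no a priori upper bound for the measure on small balls and no smallness of the density drop, which is why no induction on scales occurs. Finite index is then handled by one dyadic count.

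Several ingredients come from earlier work. Lemma \ref{lem:tilt} is a variant of the $\varepsilon$-regularity theorems in \cite{CN,AMM}, and Lemma \ref{lem:small} is a Gaussian form of the $L^2$ approximation inequality of \cite{NV}. Lemma \ref{lem:heat} is a known computation, namely de Bruijn's identity together with the dissipation of Fisher information (see \cite{Vil}). It is a form of Ni's version of Perelman's entropy formula (\cite{Ni}), and its reading in terms of conditional covariances is familiar from \cite{GSV} and from stochastic localisation (\cite{Eld}). Entropy along the heat flow has also been applied recently to PDE-constrained measures in \cite{DGPR}. Counting disjoint unstable balls follows \cite{Song,AMM}. What appears to be new is the use of the entropy identity in place of the Reifenberg and covering arguments.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n\geq8$ and
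\[k:=n-7\geq1.\]
We write $B_r(x)$ for an open ball in $\R^{n+1}$, $B_r:=B_r(0)$, $B_r(A)$ for the open $r$-neighbourhood of a set $A$, and $\eta_{x,r}(z):=(z-x)/r$. The orthogonal projection onto a subspace $L$ is $\pi_L$. A set is \emph{$r$-separated} if its distinct points are at distance at least $r$.

Let $V$ be a stationary integral $n$-varifold in an open set $U\subset\R^{n+1}$. Its unit normal $\nu$ is defined $\|V\|$-almost everywhere up to a sign, which will not matter. The set $\reg V$ consists of the points near which $\spt\|V\|$ is a smooth embedded hypersurface, and $\sing V:=\spt\|V\|\setminus\reg V$. If $x\in\spt\|V\|$, $B_R(x)\subset U$ and $0<\rho\leq R$, the monotonicity formula (\cite[\S17]{Sim}) gives
\begin{equation}\label{E:mono}
\omega_n\leq\frac{\|V\|(B_\rho(x))}{\rho^n}\leq\frac{\|V\|(B_R(x))}{R^n},\qquad
\int_{B_R(x)}\frac{|(z-x)\cdot\nu(z)|^2}{|z-x|^{n+2}}\,d\|V\|(z)\leq\frac{\|V\|(B_R(x))}{R^n}.
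\end{equation}

The \emph{index} of $\reg V$ is the largest dimension of a subspace of $C^1_c(U\setminus\sing V;\R^{n+1})$ on which the second variation of $V$ is negative definite. We call $V$ \emph{stable} in an open set $\Omega\subset U$ if its restriction to $\Omega$ has index zero, and \emph{unstable} there otherwise. Vector fields with disjoint supports are orthogonal for the second variation. So if the index is $I$, then
\begin{equation}\label{E:index}
V\text{ is unstable in at most }I\text{ members of any family of disjoint open sets.}
\end{equation}

\subsection{Stable codimension one varifolds}

Let $\stab(U)$ be the class of stationary integral $n$-varifolds $V$ which are stable in $U$ and have $\haus^{n-1}(\sing V)=0$.

\begin{theorem}[{\cite[Theorem 3.1]{Wic}}]\label{thm:wic}
Let $B$ be an open ball. Every $V\in\stab(B)$ has $\dim_\haus\sing V\leq n-7$. A sequence in $\stab(B)$ with bounded mass has a subsequence converging as varifolds to some $V\in\stab(B)$, and the convergence is locally smooth, with multiplicity, in $B\setminus\sing V$. In particular, limits of singular points are singular.
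\end{theorem}

We measure the failure of $V$ to be invariant in $k+1$ directions by
\[e_V(\rho):=\min_{\dim L=k+1}\ \rho^{-n}\int_{B_\rho}|\pi_L\nu|^2\,d\|V\|.\]

\begin{lemma}\label{lem:tilt}
There is $\varepsilon=\varepsilon(n,\Lambda)>0$ such that $e_V(1)\geq\varepsilon$ whenever $V\in\stab(B_1)$, $\|V\|(B_1)\leq\Lambda$ and $0\in\sing V$.
\end{lemma}

\begin{proof}
Otherwise Theorem \ref{thm:wic} gives a limit $V\in\stab(B_1)$ with $0\in\sing V$, and a subspace $L$ of dimension $k+1$ which is tangent to $V$ almost everywhere. For $w\in L$ and $\phi\in C^1_c(B_1)$, stationarity gives $\int\partial_w\phi\,d\|V\|=\delta V(\phi w)=0$. Thus $\|V\|$ is invariant under translations along $L$ inside $B_1$. Hence $L\cap B_1\subset\sing V$, contradicting $\dim_\haus\sing V\leq k$.
\end{proof}

\section{Entropy and Packing}\label{sec:entropy}

In this section we show that the second inequality in \eqref{E:mono} and the conclusion of Lemma \ref{lem:tilt} are by themselves enough to control a set. Varifolds play no role here.

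\begin{definition}\label{def:adm}
A compact set $S\subset\overline B_1$ is \emph{$M$-admissible} if there are a Radon measure $\sigma$ and a Borel unit vector field $\nu$ on $\R^{n+1}$ such that, for every $x\in S$,
\begin{align}
&\int\frac{|(z-x)\cdot\nu(z)|^2}{|z-x|^{n+2}}\,d\sigma(z)\leq M,\label{E:A1}\\
&\int_{B_\rho(x)}|\pi_L\nu|^2\,d\sigma\geq\rho^n\quad\text{whenever $0<\rho\leq1$ and $\dim L=k+1$.}\label{E:A2}
\end{align}
\end{definition}

\begin{theorem}\label{thm:packing}
Let $S$ be $M$-admissible. Then:
\begin{enumerate}
\item[\textnormal{(a)}] for $0<r\leq1$, every $r$-separated subset of $S$ has at most $C(n,M)r^{-k}$ points;
\item[\textnormal{(b)}] $S$ is countably $k$-rectifiable.
\end{enumerate}
\end{theorem}

For a non-zero measure $\mu$ on $\R^{n+1}$ of at most polynomial growth, $y\in\R^{n+1}$ and $\rho>0$, set
\[G(y,\rho):=\int e^{-|y-x|^2/2\rho^2}d\mu(x),\qquad d\mu_{y,\rho}(x):=\frac{e^{-|y-x|^2/2\rho^2}}{G(y,\rho)}\,d\mu(x).\]
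Let $Q(y,\rho)$ be $\rho^{-2}$ times the covariance matrix of the probability measure $\mu_{y,\rho}$, and let $\lambda_1\geq\dots\geq\lambda_{n+1}\geq0$ be its eigenvalues. Differentiating under the integral gives
\begin{equation}\label{E:hess}
Q=\Id+\rho^2\nabla_y^2\log G.
\end{equation}
A variance is at most the second moment about any point, so for all $z,w\in\R^{n+1}$,
\begin{equation}\label{E:var}
\rho^2\,Qw\cdot w\leq\int|(z-x)\cdot w|^2\,d\mu_{y,\rho}(x),\qquad\rho^2\tr Q\leq\int|z-x|^2\,d\mu_{y,\rho}(x).
\end{equation}

Now let $\mu$ be a probability measure on $\overline B_1$. Let $X$ have law $\mu$, let $Z$ be an independent standard Gaussian vector in $\R^{n+1}$, and put $Y:=X+\rho Z$. Then $\mu_{y,\rho}$ is the conditional law of $X$ given $Y=y$. Inside an expectation, $Q$ and $\lambda_j$ are evaluated at $(Y,\rho)$ unless stated otherwise. The \emph{entropy} of $\mu$ at scale $\rho$ is
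\[H(\rho):=-\E\log G(Y,\rho).\]

\begin{lemma}\label{lem:heat}
For every probability measure on $\overline B_1$,
\[-\rho\frac{d}{d\rho}\Big(H+\tfrac12\E\tr Q\Big)=\E\sum_{j=1}^{n+1}\lambda_j(2-\lambda_j).\]
\end{lemma}

\begin{proof}
Put $t=\rho^2$. The density $u=(2\pi t)^{-(n+1)/2}G$ of $Y$ solves $2\partial_tu=\Delta u$, and $v=\log u$ solves $2\partial_tv=\Delta v+|\nabla v|^2$. As $\mu$ has compact support, $u$ has Gaussian decay and all derivatives of $v$ grow at most polynomially, locally uniformly in $t>0$. We may therefore integrate by parts freely. Using $\frac d{dt}\int fu=\int(\partial_tf+\frac12\Delta f)u$ with $f=v$ and with $f=\Delta v$, we find
\begin{align*}
\frac d{dt}\int uv&=\int u\big(\Delta v+\tfrac12|\nabla v|^2\big)=\frac12\int u\Delta v,\\
\frac d{dt}\int u\Delta v&=\int u|\nabla^2v|^2+\int\operatorname{div}(u\nabla\Delta v)=\int u|\nabla^2v|^2.
\end{align*}
Since $H=-\int uv-\frac{n+1}2\log(2\pi t)$ and $t\nabla^2v=Q-\Id$, these identities give
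\[t\frac{dH}{dt}=-\frac12\E\tr Q,\qquad t\frac d{dt}\E\tr Q=\E\big[\tr(Q-\Id)+|Q-\Id|^2\big]=\E\tr(Q^2-Q).\]
The lemma follows because $\rho\,\partial_\rho=2t\,\partial_t$.
\end{proof}

The next lemma is where the geometry enters.

\begin{lemma}\label{lem:small}
If $\mu$ is a probability measure on an $M$-admissible set $S$, then
\[\int_0^1\E\lambda_{k+1}\,\frac{d\rho}\rho\leq C(n)M.\]
\end{lemma}

\begin{proof}
Fix $y$ and $\rho\leq1$. Let $L$ be spanned by orthonormal eigenvectors of $Q(y,\rho)$ for $\lambda_1,\dots,\lambda_{k+1}$. By \eqref{E:var}, for every $z$,
\[\rho^2\lambda_{k+1}|\pi_L\nu(z)|^2\leq\int|(z-x)\cdot\nu(z)|^2\,d\mu_{y,\rho}(x).\]
Let $p$ be a point of $S$ nearest to $y$. Then $B_\rho(p)\subset B_{\rho+2|x-y|}(x)$ for every $x\in S$. Integrating over $z\in B_\rho(p)$ and using \eqref{E:A2}, we get
\[\rho^{n+2}\lambda_{k+1}(y,\rho)\leq\int\!\!\int_{B_{\rho+2|x-y|}(x)}|(z-x)\cdot\nu(z)|^2\,d\sigma(z)\,d\mu_{y,\rho}(x).\]
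Set $y=Y$ and take expectations. As $|X-Y|=\rho|Z|$, this gives, with $R:=1+2|Z|$,
\[\E\lambda_{k+1}\leq\rho^{-n-2}\,\E\int_{B_{R\rho}(X)}|(z-X)\cdot\nu(z)|^2\,d\sigma(z).\]
A point $z$ contributes only when $\rho>|z-X|/R$. So Fubini's theorem and \eqref{E:A1} yield
\[\int_0^1\E\lambda_{k+1}\frac{d\rho}\rho\leq\E\left[\frac{R^{n+2}}{n+2}\int\frac{|(z-X)\cdot\nu(z)|^2}{|z-X|^{n+2}}\,d\sigma(z)\right]\leq\frac{M\,\E R^{n+2}}{n+2}.\qedhere\]
\end{proof}

\begin{corollary}\label{cor:entropy}
If $\mu$ is a probability measure on an $M$-admissible set and $0<r\leq1$, then
\begin{equation}\label{E:entropy}
H(r)\leq C(n)(1+M)+\int_r^1\E\sum_{j=1}^k\lambda_j(2-\lambda_j)\,\frac{d\rho}\rho.
\end{equation}
\end{corollary}

\begin{proof}
At $\rho=1$ we have $\tr Q\leq1$ and $-\log G(Y,1)\leq\frac12(2+|Z|)^2$. Integrate Lemma \ref{lem:heat} from $r$ to $1$ and use $\tr Q\geq0$ at $\rho=r$. The terms with $j>k$ are at most $2\lambda_{k+1}$, so Lemma \ref{lem:small} bounds their contribution.
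\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:packing}\textnormal{(a)}]
Let $\mu$ be the uniform probability measure on an $r$-separated set $P\subset S$. By separation, $\sum_{x\in P}e^{-|y-x|^2/2r^2}\leq C(n)$ for every $y$. Hence $G(\cdot,r)\leq C(n)/\#P$. Since $\lambda(2-\lambda)\leq1$, Corollary \ref{cor:entropy} gives
\[\log\#P-\log C(n)\leq H(r)\leq C(n)(1+M)+k\log(1/r).\qedhere\]
\end{proof}

\subsection{Rectifiability}

The measure bounds in our theorems use only part (a). For part (b) we apply \eqref{E:entropy} twice more, to check the hypotheses of the Marstrand--Mattila criterion.

\begin{theorem}[{\cite[Theorem 16.7]{Mat}}]\label{thm:MM}
Let $\mu$ be a Radon measure on $\R^{n+1}$. Suppose that for $\mu$-almost every $x$ the lower and upper $k$-densities of $\mu$ at $x$ are positive and finite, and each weak limit $\tau$ of $r_i^{-k}(\eta_{x,r_i})_\#\mu$ with $r_i\downarrow0$ is a multiple of $\haus^k\res L$ for some $k$-dimensional subspace $L$, which may depend on $\tau$. Then $\mu$ is $k$-rectifiable.
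\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:packing}\textnormal{(b)}]
For $R\leq1$ the set $\eta_{x,R}(S\cap\overline B_R(x))$ is $M$-admissible, using the measure $R^{-n}(\eta_{x,R})_\#\sigma$. So (a) gives $\haus^k(S\cap\overline B_R(x))\leq CR^k$ for all $x$ and $R$. We may assume $\haus^k(S)>0$. Let $\mu$ be $\haus^k\res S$, normalised to be a probability measure. Then
\begin{equation}\label{E:upper}
\mu(\overline B_R(x))\leq CR^k\qquad\text{for all }x\in\R^{n+1},\ R>0,
\end{equation}
where for the rest of this proof $C$ may depend on $S$.

\textbf{Step 1: the lower density is positive almost everywhere.} Suppose that it vanishes on a subset of $S$ of measure $2m>0$, and let $0<\delta<m$. Vitali's theorem (\cite[Theorem 2.8]{Mat}) gives finitely many disjoint balls $D_i=\overline B_{r_i}(x_i)$, with $x_i\in S$ and $r_i\leq1$, such that $0<\mu(D_i)\leq\delta r_i^k$ and $\sum_i\mu(D_i)\geq m$. Put
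\[p_i:=\frac{\mu(D_i)}{\sum_j\mu(D_j)},\qquad\theta_i:=\frac{p_i}{r_i^k}\leq\frac\delta m<1.\]
In this step $G$, $Q$ and $H$ refer to the measure $\mu':=\sum_ip_i\delta_{x_i}$, and constants may depend on $m$ but not on $\delta$.

Fix $i$ and write $d_j:=|x_j-x_i|$. For $j\neq i$ we have $d_j>r_i+r_j$, so \eqref{E:upper} gives $\sum_{0<d_j\leq R}p_j\leq CR^k$. Summing over dyadic annuli, $\sum_{j\neq i}p_jd_j^{-2k}\leq Cr_i^{-k}$. If $|y-x_i|\leq r_i/4$, then $|y-x_j|^2-|y-x_i|^2\geq d_j^2/2$. For such $y$, \eqref{E:var} with $z=x_i$ gives
\[\tr Q(y,\rho)\leq\sum_{j\neq i}\frac{p_j}{p_i}\,\frac{d_j^2}{\rho^2}\,e^{-d_j^2/4\rho^2}\leq\frac C{p_i}\sum_{j\neq i}p_j\Big(\frac\rho{d_j}\Big)^{2k}\leq\frac C{\theta_i}\Big(\frac\rho{r_i}\Big)^{2k}.\]
The event $\rho|Z|>r_i/4$ has probability at most $C(\rho/r_i)^{2k}$. Therefore
\begin{align*}
\int_0^1\E\min\{1,2\tr Q(x_i+\rho Z,\rho)\}\frac{d\rho}\rho
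&\leq\int_0^1\min\Big\{1,\frac C{\theta_i}\Big(\frac\rho{r_i}\Big)^{2k}\Big\}\frac{d\rho}\rho\\
&\leq\log\frac1{r_i}+\frac1{2k}\log\frac1{\theta_i}+C.
\end{align*}
As $r\downarrow0$ we have $1\geq G(x_i+rZ,r)\to p_ie^{-|Z|^2/2}$, so Fatou's lemma gives $\liminf_{r\downarrow0}H(r)\geq\sum_ip_i\log(1/p_i)$. Since $\lambda_j(2-\lambda_j)\leq\min\{1,2\tr Q\}$, inequality \eqref{E:entropy} now shows that
\[\sum_ip_i\Big(k\log\frac1{r_i}+\log\frac1{\theta_i}\Big)\leq C+\sum_ip_i\Big(k\log\frac1{r_i}+\frac12\log\frac1{\theta_i}\Big).\]
Thus $\log(m/\delta)\leq\sum_ip_i\log(1/\theta_i)\leq2C$, which is false for small $\delta$.

\textbf{Step 2: blow-ups are flat almost everywhere.} We return to $\mu$. By \eqref{E:upper}, $G(\cdot,r)\leq Cr^k$, so $H(r)\geq k\log(1/r)-C$. Define
\[\Delta_\mu(y,\rho):=\sum_{j=1}^k(1-\lambda_j)^2+\lambda_{k+1}.\]
Since $\lambda(2-\lambda)=1-(1-\lambda)^2$, inequality \eqref{E:entropy} and Lemma \ref{lem:small} give $\int_0^1\E\Delta_\mu(Y,\rho)\frac{d\rho}\rho<\infty$. Hence for $\mu$-almost every $x$,
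\[\int_0^1\E\Delta_\mu(x+\rho Z,\rho)\frac{d\rho}\rho<\infty.\]
Fix such an $x$ with positive lower density, and let $\tau=\lim_ir_i^{-k}(\eta_{x,r_i})_\#\mu$ with $r_i\downarrow0$. Then $0\in\spt\tau$. The rescaled measures all satisfy \eqref{E:upper}, so their Gaussian moments converge, and $\Delta_\mu(x+r_iy,r_i\rho)\to\Delta_\tau(y,\rho)$ for all $y$ and $\rho$. By Fatou's lemma,
\[\int_{1/2}^1\E\Delta_\tau(\rho Z,\rho)\frac{d\rho}\rho\leq\liminf_{i\to\infty}\int_{r_i/2}^{r_i}\E\Delta_\mu(x+\rho Z,\rho)\frac{d\rho}\rho=0.\]
By continuity $\Delta_\tau(\cdot,1)\equiv0$. In other words, $Q_\tau(y,1)$ is an orthogonal projection of rank $k$ for every $y$.

The measure $\tau_{0,1}$ has the same support as $\tau$, and its covariance has rank $k$. So $\tau$ is supported on a $k$-dimensional subspace $L$, and then $Q_\tau(y,1)=\pi_L$ for every $y$. By \eqref{E:hess}, $\log G_\tau(\cdot,1)$ is affine on $L$. It is bounded above by \eqref{E:upper}, so it is constant on $L$. Thus the convolution of $\tau$ with a Gaussian on $L$ is constant. Taking Fourier transforms shows that $\tau$ is a multiple of $\haus^k\res L$. Theorem \ref{thm:MM} completes the proof.
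\end{proof}

\section{Singular Set Estimates}\label{sec:estimates}

We now prove Theorem \ref{thm:A}, starting with a stable ball.

\begin{lemma}\label{lem:stable}
Let $V\in\stab(B_{4\rho}(x))$ with $\|V\|(B_{4\rho}(x))\leq\Lambda(4\rho)^n$. Then $\sing V\cap\overline B_\rho(x)$ is countably $k$-rectifiable, and for $0<r\leq\rho$ each of its $r$-separated subsets has at most $C(n,\Lambda)(\rho/r)^k$ points.
\end{lemma}

\begin{proof}
Rescale so that $x=0$ and $\rho=1$. Put $S=\sing V\cap\overline B_1$, $\Lambda'=4^n\Lambda$ and $\sigma=\varepsilon^{-1}\|V\|\res B_2$, where $\varepsilon=\varepsilon(n,\Lambda')$ is from Lemma \ref{lem:tilt}. For $y\in S$ and $s\leq1$, \eqref{E:mono} gives $\|V\|(B_s(y))\leq\Lambda's^n$. So Lemma \ref{lem:tilt}, applied to $(\eta_{y,s})_\#V$, gives \eqref{E:A2}. Condition \eqref{E:A1} holds at $y$ with $M=2\Lambda'/\varepsilon$: use \eqref{E:mono} on $B_1(y)$, and note that the integrand is at most $1$ elsewhere. Theorem \ref{thm:packing} now applies.
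\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By \eqref{E:index}, all but at most $I$ points of $B_2$ have a neighbourhood in which $V$ is stable. Lemma \ref{lem:stable} therefore shows that $\sing V$ is countably $k$-rectifiable.

Fix $0<r\leq1/2$, and let $P$ be a maximal $r$-separated subset of $\sing V\cap B_1$. We claim that
\begin{equation}\label{E:count}
\#P\leq C(1+I)^{7/n}r^{-k},\qquad C=C(n,\Lambda).
\end{equation}
Put $\rho_j=2^{-j}$ and $P_0=P$. For $j\geq1$, let $P_j$ be the set of $x\in P$ such that $V$ is unstable in $B_{\rho_j}(x)$. Then $P_{j+1}\subset P_j$. Every $\rho_j/8$-separated subset of $P_j$ has at most
\[m_j:=C\min\{1+I,\,2^{jn}\}\]
points. Indeed, a fraction $c(n)>0$ of its points are centres of disjoint balls of radius $\rho_j$. Each of these balls has mass at least $\omega_n\rho_j^n$, and for $j\geq1$ there are at most $I$ of them by \eqref{E:index}.

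Let $J\geq0$ be the least integer with $\rho_J/8\leq r$, and note that $\rho_J\geq r$. The set $P_J$ is itself $\rho_J/8$-separated, so $\#P_J\leq m_J\leq m_J(\rho_J/r)^k$. For $j<J$, the set $P_j\setminus P_{j+1}$ is covered by at most $m_j$ balls $B_{\rho_j/8}(x)$ with centres in that set. For each such centre $V$ is stable in $B_{\rho_j/2}(x)$, and $\|V\|(B_{\rho_j/2}(x))\leq\Lambda(\rho_j/2)^n$ by \eqref{E:mono}. Lemma \ref{lem:stable} gives $\#(P_j\setminus P_{j+1})\leq Cm_j(\rho_j/r)^k$. Summing,
\[\#P\leq Cr^{-k}\sum_{j=0}^\infty\min\big\{(1+I)2^{-jk},\,2^{7j}\big\}\leq C(1+I)^{7/n}r^{-k}.\]
For the last inequality, split the sum where $2^{jn}$ passes $1+I$; both parts are geometric series, as $k\geq1$. This proves \eqref{E:count}.

The balls $B_{2r}(x)$, $x\in P$, cover $B_r(\sing V\cap B_1)$, and this set contains both $B_r(\sing V)\cap B_{1/2}$ and $B_r(\sing V\cap B_{1/2})$. Each ball has volume $C(n)r^{n+1}$ and, by \eqref{E:mono}, mass at most $\Lambda(2r)^n$. All the stated bounds now follow from \eqref{E:count}.
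\end{proof}

\section{Extension to Riemannian Manifolds: Theorem \ref{thm:B}}\label{sec:riem}

Section \ref{sec:entropy} applies unchanged in a coordinate chart. The one point needing care is that the constant in Theorem \ref{thm:B} may depend on the metric only through $K$, and a curvature bound does not control second derivatives of the metric. We therefore first deduce a uniform version of Lemma \ref{lem:tilt} from the Euclidean one.

Let $g_0$ be the Euclidean metric. Call a smooth metric $g$ on $U\subset\R^{n+1}$ \emph{$\delta$-flat} if $|g-g_0|+|\partial g|+|\sec_g|\leq\delta$ on $U$. Let $\stab(U,g)$ be defined like $\stab(U)$, but with stationarity and stability taken with respect to $g$. We regard its members as Euclidean varifolds with the same support and multiplicity, so that $\nu$, $e_V$ and the second fundamental form $A$ are Euclidean. We use three known facts.

\begin{enumerate}
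\item[(F1)] For a fixed smooth $g$, each $V\in\stab(U,g)$ has $\dim_\haus\sing V\leq n-7$, and is regular at any point where some tangent cone is a hyperplane with multiplicity (\cite[\S18]{Wic}, \cite{SS}).
\item[(F2)] A Euclidean stationary integral $n$-varifold lies in $\stab(U)$ if $\int|A|^2\phi^2\leq\int|\nabla\phi|^2$ for all $\phi\in C^1_c(\reg V)$ and no tangent cone is supported on three or more half-hyperplanes with a common boundary (\cite[Theorem 3.1]{Wic}; see \cite[\S3]{TW} for this formulation).
\item[(F3)] Integral curvature varifolds with local bounds on the mass and on $\int|A|^2$ subconverge to an integral curvature varifold, and $\int|A|^2\phi^2$ is lower semicontinuous for $\phi\in C_c$. On the regular part of the limit, $A$ is the classical second fundamental form (\cite[\S5]{Hut}).
\end{enumerate}

The slicing argument in the next proof is modelled on those in \cite{SS,TW}.

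\begin{lemma}\label{lem:closure}
Let $B$ be a ball, let $g_i$ be $\delta_i$-flat on $B$ with $\delta_i\to0$, and let $V_i\in\stab(B,g_i)$ have bounded mass. Then a subsequence converges as varifolds to some $V\in\stab(B)$.
\end{lemma}

\begin{proof}
The second fundamental forms of $\reg V_i$ for $g_i$ and $g_0$ differ by at most $C\delta_i(1+|A|)$. So the Euclidean mean curvature is at most $C\delta_i(1+|A|)$, and stability gives
\[\int|A|^2\phi^2\,d\|V_i\|\leq(1+C\delta_i)\int|\nabla^{V_i}\phi|^2\,d\|V_i\|+C\delta_i\int\phi^2\,d\|V_i\|.\]
By (F1), $\haus^{n-2}(\sing V_i)=0$. The usual cut-off argument therefore extends this inequality to all $\phi\in C^1_c(B)$ and shows that $V_i$ is a curvature varifold. By (F3), a subsequence converges to an integral varifold $V$ which is stationary and satisfies the stability inequality in (F2).

It remains to exclude a tangent cone $\BC$ supported on three or more half-hyperplanes with common boundary $\Gamma$. After rescaling and passing to a diagonal sequence, we may assume that $V_i\to\BC$ in $B_2$. Choose distinct hyperplanes $\Pi_1,\Pi_2$, each containing one of the half-hyperplanes. On $\reg V_i$ put $f_j(z):=|\pi_{T_zV_i}-\pi_{\Pi_j}|$ for $j=1,2$, so that $|\nabla f_j|\leq C|A|$. Fix $a>0$ much smaller than the distance between any two distinct tangent hyperplanes of $\BC$. Varifold convergence gives $\|V_i\|(B_1\cap\{a/2\leq f_j\leq a\})\to0$. By the Cauchy--Schwarz inequality and the coarea formula, there are regular values $a_{ij}\in(a/2,a)$ of $f_j$ such that the $\haus^{n-1}$-measure of $B_1\cap\{f_j=a_{ij}\}$, counted with multiplicity, tends to $0$. Passing to a subsequence, we may assume these measures are summable in $i$.

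Orient $\Omega_{ij}:=B_1\cap\{f_j<a_{ij}\}$ by projection onto $\Pi_j$. With its multiplicity, it defines an integral current $T_{ij}$ whose boundary mass in $B_1$ tends to $0$; the singular set contributes no boundary, again by cutting off. The limit of $T_{ij}$ is the oriented part of $\BC$ tangent to $\Pi_j$. It is non-zero and has no boundary in $B_1$, so by the constancy theorem it is a positive multiple of $\Pi_j$. The convergence also holds locally in the flat norm (\cite[\S31]{Sim}).

Now slice by the $2$-planes $w+\Gamma^\perp$, for $w\in\Gamma\cap B_{1/2}$. Along a further subsequence, for almost every $w$, the slices of $T_{ij}$ converge to the slice of the limit (\cite[4.3]{Fed}). By the Borel--Cantelli lemma, for almost every $w$ and all large $i$, the plane $w+\Gamma^\perp$ misses $\sing V_i$ and both level sets in $B_1$. Fix $w$ with both properties. For large $i$, the set $\Omega_{ij}\cap(w+\Gamma^\perp)$ contains a curve which passes within $o(1)$ of $w$, has no endpoint in $B_1$, and has direction within $Ca$ of the line $\Pi_j\cap\Gamma^\perp$. The curves for $j=1$ and $j=2$ must cross. At the crossing point $f_1<a$ and $f_2<a$, which contradicts the choice of $a$.
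\end{proof}

\begin{lemma}\label{lem:tilt-g}
There is $\delta=\delta(n,\Lambda)>0$ with the following property. If $g$ is $\delta$-flat on $B_1$, $V\in\stab(B_1,g)$, $\|V\|(B_\rho)\leq\Lambda\rho^n$ for all $\rho\leq1$, and $0\in\sing V$, then $e_V(1)\geq\delta$.
\end{lemma}

\begin{proof}
Suppose $(V_i,g_i)$ are counterexamples with $\delta_i\to0$. After linear changes of coordinates tending to the identity, a fixed dilation and a change of $\Lambda$, we may assume $g_i(0)=g_0$. Let $\varepsilon=\varepsilon(n,\Lambda)$ be as in Lemma \ref{lem:tilt}. For fixed $i$, each tangent cone of $V_i$ at $0$ lies in $\stab(B_1)$ by Lemma \ref{lem:closure}, and is singular at $0$ by (F1). Hence $\liminf_{\rho\downarrow0}e_{V_i}(\rho)\geq\varepsilon$, and so
\[\rho_i:=\sup\{\rho\leq1:e_{V_i}(\rho)\geq\varepsilon/2\}>0.\]
As $\rho^ne_{V_i}(\rho)$ is non-decreasing and $e_{V_i}(1)\to0$, we have $\rho_i\to0$ and $e_{V_i}(\rho_i)\geq\varepsilon/2$.

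By Lemma \ref{lem:closure}, a subsequence of $(\eta_{0,\rho_i})_\#V_i$ converges to some $W\in\stab(\R^{n+1})$. This limit has $e_W(2)>0$, while $\|W\|(B_R)\leq\Lambda R^n$ and $e_W(R)\leq\varepsilon/2$ for all $R>1$. By monotonicity, $(\eta_{0,R_l})_\#W$ converges to a cone $\BC$ for some $R_l\to\infty$. Since $e_\BC(1)\leq\varepsilon/2$, Lemma \ref{lem:tilt} shows that $\BC$ is regular at $0$, so it is a hyperplane $\Pi$ with multiplicity. By Theorem \ref{thm:wic} the convergence is smooth on $\overline B_1$. Thus the tangent planes of $W$ on $B_{R_l}$ tend uniformly to $\Pi$, which means that they all equal $\Pi$. This contradicts $e_W(2)>0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:B} and \ref{thm:C}]
Constants now depend on $n$, $\Lambda$ and $K$. Let $y\in\spt\|V\|\cap B^N_{3/2}(0)$ and $d:=\operatorname{dist}_g(y,\cdot)$. Hessian comparison gives $|\nabla^2(d^2/2)-g|\leq Cd^2$ for $d\leq r_1=r_1(n,K)$. The usual proof of the monotonicity formula then yields
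\begin{equation}\label{E:mono-g}
C^{-1}s^n\leq\|V\|(B^N_s(y))\leq Cs^n\quad(s\leq r_1),\qquad\int_{B^N_{r_1}(y)}\frac{|\nabla^\perp d|^2}{d^n}\,d\|V\|\leq C.
\end{equation}
Choose a small $\delta>0$ for which Lemma \ref{lem:tilt-g} applies with these mass ratios. Harmonic coordinates (\cite{JK}) provide, about each $x\in B^N_1(0)$, a chart of radius depending only on $n$ and $K$ in which $g(x)=g_0$ and $|\partial g|\leq C(n,K)$. So there is $r_0=r_0(n,\Lambda,K)\leq r_1/100$ such that, for $\rho\leq r_0$, rescaling the chart and the metric to make $5\rho/4$ the unit length gives a $\delta$-flat metric on $B_{10}$. In the rescaled chart, $\overline B{}^N_\rho(x)\subset\overline B_1$ and $B_3\subset B^N_{4\rho}(x)$.

Suppose that $V$ is stable in $B^N_{4\rho}(x)$. In the rescaled chart put $S=\sing V\cap\overline B_1$ and $\sigma=\delta^{-1}\|V\|\res B_2$. Lemma \ref{lem:tilt-g} gives \eqref{E:A2}. For $y\in S$ and $z\in B_2$, the geodesic equation gives $\nabla(d^2/2)(z)=z-y+O(|z-y|^2)$. The distances from a vector to a hyperplane measured in $g$ and in $g_0$ are comparable, so
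\[|(z-y)\cdot\nu(z)|\leq C\big(d\,|\nabla^\perp d|+d^2\big).\]
The bounds in \eqref{E:mono-g} are scale invariant and imply $\int_{B_2}d^{2-n}\,d\|V\|\leq C$, so \eqref{E:A1} follows. By Theorem \ref{thm:packing}, the conclusions of Lemma \ref{lem:stable} hold for $\overline B{}^N_\rho(x)$. The same applies about any point of $B_2^N(0)$, with constants depending on the point, which suffices for rectifiability.

Property \eqref{E:index} holds for the usual Riemannian index, and equally for the index defined through normal coordinate balls in \cite[\S5]{AMM}. We can therefore repeat the proof of Theorem \ref{thm:A} with $\rho_j=2^{-j}r_0$, using \eqref{E:mono-g} in place of \eqref{E:mono}. This proves Theorem \ref{thm:B} for $r\leq r_0$. For $r>r_0$ the estimates are immediate, since the volume and the mass of $B^N_{1/2}(0)$ are bounded.

Finally, a closed manifold satisfies the hypotheses of Theorem \ref{thm:B} about every point, for some $K=K(N,g)$. Covering it by finitely many balls of radius $1/2$ gives Theorem \ref{thm:C}.
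\end{proof}

\end{document}
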